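\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\Are}{\mathcal{A}^{\mathrm{re}}}
\newcommand{\Asp}{\mathcal{A}^{\mathrm{sp}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[High Dimensional CLT, Entropy and Sparsity]{An Entropy Bound in the High Dimensional Central Limit Theorem and the Optimal Dependence on Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

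\begin{abstract}
For a normalized sum of $n$ independent vectors in $\R^p$ with coordinates bounded by $B$, unit variances and arbitrary correlations, the best known bound on the Gaussian approximation error over hyperrectangles is of order $wB\log p/\sqrt n$, where $w$ is the Gaussian width. We show that, up to a power of $\log n$, the factor $B\log p$ can be replaced by an entropy functional that is never of larger order and can be smaller by a power of $n$. We deduce the bound $B(s\log p)^{3/2}/\sqrt n$, again up to a power of $\log n$, for $s$-sparsely convex sets and sub-exponential coordinates. Nondegeneracy is required only of the coordinates that enter a common constraint. Earlier bounds give $s^2$ in place of $s^{3/2}$, and a lower bound shows that the new rate is optimal up to the power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Consider independent centered random vectors $X_1,\dots,X_n$ in $\R^p$, and independent centered Gaussian vectors $Y_1,\dots,Y_n$ with the same covariance matrices. Put
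\[
S:=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad Z:=\frac1{\sqrt n}\sum_{i=1}^nY_i .
\]
Let $\Sigma$ be the covariance matrix of $S$, let $\sigma_j^2:=\Sigma_{jj}$, and let $w:=\E\max_j|Z_j|/\sigma_j$. We study
\[
\rho_n(\mathcal A):=\sup_{A\in\mathcal A}|\Pr(S\in A)-\Pr(Z\in A)|
\]
for the class $\Are$ of hyperrectangles and for classes of sparsely convex sets.

Suppose for the moment that $|X_{ij}|\le B$ and $\sigma_j=1$. The main theorem of Chernozhukov, Chetverikov and Kato \cite{CCK17} gives $\rho_n(\Are)\le C(B^2\log^7(pn)/n)^{1/6}$ for every correlation matrix. This was improved in \cite{K21}, and then to $C(B^2\log^5(pn)/n)^{1/4}$ in \cite{CCKK22}. For nondegenerate $\Sigma$, nearly optimal and optimal bounds are given in \cite{CCKo23} and \cite{AL26}. For arbitrary $\Sigma$, and up to logarithms, the rate $n^{-1/3}$ was reached in \cite{GZ26} and the rate $n^{-1/2}$ in \cite{LM26} and \cite{CCKK26}. Finally, He and Cheng \cite{HC26} proved that
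\begin{equation}\label{eq:HC}
\rho_n(\Are)\le C\,\frac{w\,B\log(ep)}{\sqrt n}.
\end{equation}
The examples in \cite{CCKK26} show that no better bound holds in terms of $w$, $B$, $p$ and $n$ alone.

The bound \eqref{eq:HC} multiplies the largest value of a summand by the full complexity $\log p$. This is wasteful when large values can occur in only a few patterns. The leading case is that of the $s$-sparsely convex sets of \cite{CCK17}, which are intersections of convex sets depending on at most $s$ coordinates each. Such a set is approximately a hyperrectangle for the linear forms $\ip v{X_i}$, where $v$ runs over a net of $s$-sparse unit vectors. These forms are bounded by $\sqrt sB$, and their log-number is about $s\log p$. Hence \eqref{eq:HC}, or the transfer to polyhedra in \cite{CCKK26}, gives $Bs^2\log^{3/2}p/\sqrt n$ up to powers of $\log n$. The optimal dependence on $s$ was raised as an open question in \cite[Remark 3.1]{CCK17}.

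In this paper we replace $B\log(ep)$ in \eqref{eq:HC} by a quantity $\Gamma\le B\log(ep)$ in which each scale $\epsilon\le B$ is multiplied only by the entropy at that scale. The price is a power of $\log n$. For sparsely convex sets this yields $B(s\log p)^{3/2}/\sqrt n$ up to a power of $\log n$, and we prove a matching lower bound.

Section \ref{sec:rect} contains the theorem for hyperrectangles, and Section \ref{sec:sparse} the upper and lower bounds for sparsely convex sets. Section \ref{sec:key} states the two lemmas on which the results rest. All proofs are in the Appendix.

\subsection{Notation}
We assume $n\ge4$ and $p\ge3$, and write $\ell:=\log n$. The letters $C,c$ denote positive universal constants, and $a\lesssim b$ means $a\le Cb$. The Euclidean norm is $|\cdot|$. For $x\in\R^p$ we set $x_{-j}:=-x_j$, and $\mathcal J:=\{\pm1,\dots,\pm p\}$. Thus a hyperrectangle has the form $\{x:x_j\le c_j\text{ for all }j\in\mathcal J\}$. Recall that $\sqrt{2/\pi}\le w\le\sqrt{2\log(2p)}$.

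\section{High Dimensional CLT for Hyperrectangles}\label{sec:rect}

Let $\mX\subset[-B,B]^p$ be a set in which the $X_i$ take their values. For $x^1,\dots,x^N\in\mX$, let
\begin{equation}\label{eq:K}
K(x^1,\dots,x^N):=\{(\ip\theta{x^1},\dots,\ip\theta{x^N}):\|\theta\|_1\le1\}\subset\R^N.
\end{equation}
This is the absolutely convex hull of the $p$ columns of the data matrix. Let $e^{H(\epsilon)}$ be the least number of closed $\|\cdot\|_\infty$-balls of radius $\epsilon$ that suffices to cover any one set \eqref{eq:K} with $N\le n^{10}$. Define
\[
\Gamma(L):=\sup_{0<\epsilon\le B}\epsilon\,\{1+\min(H(\epsilon),L)\},\qquad \Gamma:=\Gamma(\log p).
\]

\begin{theorem}[Entropy Bound for Hyperrectangles]\label{thm:main}
Suppose that $X_i\in\mX$ almost surely for all $i$, that $\sigma_j^2\ge b>0$ for all $j$, and that $\log p\le n$. Then
\begin{equation}\label{eq:main}
\rho_n(\Are)\le C\,\frac{w\,\Gamma}{\sqrt{bn}}\,\log^{12}n .
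\end{equation}
\end{theorem}

\begin{remark}[Relation to previous work]
The hypotheses are those of \eqref{eq:HC}, which is vacuous when $\log p>n$. In particular, $\Sigma$ may be singular and the $X_i$ need not be identically distributed. Since $B\le\Gamma\le B\log(ep)$, the theorem contains \eqref{eq:HC} up to the factor $\log^{12}n$. It improves \eqref{eq:HC} by a power of $n$ whenever $\Gamma/(B\log p)$ is polynomially small. This happens in Section \ref{sec:sparse}, where \eqref{eq:main} is shown to be sharp up to a power of $\log n$, and in the next example.
\end{remark}

\begin{example}
Let $X_{ij}=f_j(U_i)-\E f_j(U_i)$, where the $U_i$ are independent points of $[0,1]^d$ and the $f_j$ lie in the unit ball of the H\"older space $C^\alpha$, with $\alpha>d/2$. That ball is absolutely convex, so $H(\epsilon)\le C_{\alpha,d}\,\epsilon^{-d/\alpha}$ by \cite[Theorem 2.7.1]{VW96}. Dudley's bound gives $w\le C_{\alpha,d,b}$. Hence, for all $p\le e^n$,
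\[
\rho_n(\Are)\le C_{\alpha,d,b}\,(\log p)^{\max(1-\alpha/d,\,0)}\,n^{-1/2}\log^{12}n,
\]
while \eqref{eq:HC} has the factor $\log p$.
\end{example}

\begin{remark}[What is not proved]
We have not removed the power of $\log n$, so \eqref{eq:HC} remains the better bound when $\Gamma$ is of order $B\log p$. We also do not prove \eqref{eq:main} with the entropy of the $p$ columns themselves in place of that of their convex hull.
\end{remark}

\section{High Dimensional CLT for Sparsely Convex Sets}\label{sec:sparse}

For hyperrectangles, the variance condition concerns one constraint at a time. We treat sparsely convex sets in the same way.

\begin{definition}
Call $J\subset\{1,\dots,p\}$ \emph{admissible} if $1\le|J|\le s$ and the eigenvalues of $(\Sigma_{jk})_{j,k\in J}$ are at least $b>0$. Let $\Asp(s,b)$ be the class of finite intersections of convex Borel sets, each of which depends only on the coordinates in some admissible set.
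\end{definition}

If $\sigma_j^2\ge b$ for all $j$, then $\Asp(1,b)$ contains $\Are$. Condition (M.1$''$) of \cite{CCK17} says that every set of at most $s$ coordinates is admissible. Under that condition, $\Asp(s,b)$ is the class of all $s$-sparsely convex sets.

\begin{theorem}[Upper Bound]\label{thm:sparse}
Suppose that $\E\exp(|X_{ij}|/B)\le2$ for all $i$ and $j$. Then
\[
\rho_n(\Asp(s,b))\le C\,\frac{B\,(s\log p)^{3/2}}{\sqrt{bn}}\,\log^{15}n .
\]
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $B\ge4$, $p\ge(2s)^6$ and $n\ge s\log p$. There are i.i.d.\ centered vectors $X_i$ with $|X_{ij}|\le B/2$ for which
\[
\rho_n(\Asp(s,1))\ge c\min\Big\{1,\frac{B\,(s\log p)^{3/2}}{\sqrt n}\Big\}.
\]
\end{theorem}

\begin{remark}[Dependence on $s$]
(i) For $p\ge(2s)^6$, the two theorems determine the worst-case error jointly in $B$, $s$, $p$ and $n$, up to $\log^{15}n$. When $B$ and $b$ are fixed and $p$ is a large power of $n$, the approximation holds up to $s\approx n^{1/3}$ and can fail beyond that. The bound \eqref{eq:HC} stops at $s\approx n^{1/4}$. For $s=1$, lower bounds of this order are due to \cite{CCKo23} and \cite{CCKK26}.

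(ii) Theorem \ref{thm:sparse} applies under (M.1$''$), but the example in Theorem \ref{thm:lower} does not satisfy (M.1$''$): coordinates from different constraints may be almost equal. Under (M.1$''$) our results place the best exponent of $s$ in $[1,3/2]$ without determining it. The lower end comes from Zhilova's sharp rate $s/\sqrt n$ for $p=s$ \cite{Z26}.
\end{remark}

\section{Key Lemmas}\label{sec:key}

In this section $X_i\in\mX$ and $\log p\le n$, and nothing is assumed about $\Sigma$.

\begin{lemma}[Convex Test Functions]\label{lem:convex}
Let $1\le L\le n^2$, and let $\Theta$ be a set of at most $e^L$ vectors in $\R^p$ with $\|\theta\|_1\le1$. For real numbers $c_\theta$, let $F(x):=\max_{\theta\in\Theta}(\ip\theta x+c_\theta)$. Then
\[
|\E F(S)-\E F(Z)|\lesssim\ell^6\,\Gamma(L)/\sqrt n .
\]
\end{lemma}

\begin{lemma}[Smoothed Indicators]\label{lem:smooth}
Let $V\subset\mathcal J$ be nonempty, and let $A=\{x:x_j\le c_j\text{ for all }j\in V\}$. Let $U$ be a centered Gaussian vector, independent of $S$ and $Z$, with $\min_{j\in V}\Var(U_j)\ge v>0$ and $\E\max_{j\in V}|U_j|\le r$. Then
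\[
|\Pr(S+U\in A)-\Pr(Z+U\in A)|\lesssim\frac{\ell^{10}\,\Gamma\,r}{v\sqrt n}+\frac1n .
\]
\end{lemma}

The proof of Lemma \ref{lem:convex} uses the Slepian--Stein interpolation of \cite{CCK13,CCK17}, with the nested logit function \cite{M78} as a smooth maximum. Bounding third derivatives through the log-concavity of first derivatives, and the stability of that bound under small translations, have close counterparts in \cite[Lemma 4.1]{HC26}. The new step is to view the Hessian as the generator of a Markov chain, and to decompose each summand into frequencies with the resolvent of this chain. This gives a bound in terms of third moments, which can be estimated by chaining.

Lemma \ref{lem:smooth} passes from convex functions to indicators without the usual loss of a square root. The probability of leaving $A$ is the derivative at zero of an expected Moreau envelope, and we show that this expectation is analytic. The change of variables involved is the one behind Steiner formulas for convex functions \cite{CH00}, and is related to Nazarov's argument \cite{N03}.

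\appendix

\section{Auxiliary Inequalities}

We use three immediate properties of $\Gamma$. First, $\Gamma(aL)\le a\Gamma(L)$ for $a\ge1$. Second, if the coordinates are multiplied by numbers of modulus at most $a$, and $B$ is multiplied by $a$, then $\Gamma(L)$ is multiplied by at most $a$. Third, $H$ does not change when $\mX$ is replaced by $\{ax:x\in\mX,|a|\le1\}$. We assume from now on that this replacement has been made.

The first lemma is a known form of Nazarov's inequality; compare \cite[Lemma 3.1]{HC26}.

\begin{lemma}\label{lem:anti}
If $\sigma_j^2\ge b$ for all $j$, then $\Pr(|\max_{j\in V}(Z_j-c_j)|\le\eta)\le2\eta w/\sqrt b$ for all nonempty $V\subset\mathcal J$, real $c_j$ and $\eta>0$.
\end{lemma}

\begin{proof}
Write $Z_j/\sigma_j=\ip{a_j}z$ with $z$ standard Gaussian. Let $g(z):=\max_{j\in V}(\ip{a_j}z-c_j/\sigma_j)$. The event implies $|g(z)|\le\eta/\sqrt b$. Let $g_\beta$ be the log-sum-exp approximation to $g$, and let $\psi:\R\to[0,1]$ be smooth and nondecreasing with bounded derivative. Since $g_\beta$ is convex, integration by parts gives
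\[
\E[\psi'(g_\beta)|\nabla g_\beta|^2]\le\E[\psi(g_\beta)\ip z{\nabla g_\beta}]\le w.
\]
In the limit $\E\psi'(g)\le w$, because $|\nabla g|=1$ almost everywhere. So $g(z)$ has a density bounded by $w$.
\end{proof}

\begin{lemma}[{\cite[Theorem 4]{A08}}]\label{lem:conc}
Let $W$ be a sum of independent centered vectors $\zeta_i$ with $\|\zeta_i\|_\infty\le\beta$, and let $\max_j\Var(W_j)\le v$. Then for all $y>0$,
\[
\Pr\{\|W\|_\infty>2\E\|W\|_\infty+C(\sqrt{vy}+\beta y)\}\le4e^{-y}.
\]
For centered Gaussian $W$ the same holds with $\beta=0$, by Gaussian concentration.
\end{lemma}

\begin{lemma}[Chatterjee; see {\cite[Theorem 2.2.5]{AT07}}]\label{lem:comp}
If two Gaussian vectors in $\R^m$ have equal means, and their covariance matrices differ by at most $\gamma$ in each entry, then their expected maxima differ by at most $2\sqrt{\gamma\log m}$.
\end{lemma}

\begin{lemma}\label{lem:chain}
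Let $q$ be a random element of a fixed set \eqref{eq:K} with $N\le n^{10}$, taking at most $e^L$ values, where $L\ge1$. Let $z$ be a standard Gaussian vector in $\R^N$, which may depend on $q$ in any way. If $\phi(x)=x^2$ or $\phi(x)=x|x|$, then
\[
\E\Big|\sum_{\omega=1}^Nz_\omega\phi(q_\omega)\Big|\lesssim\log(2L)\Big(\Gamma(L)\,\E\sum_{\omega=1}^N|q_\omega|^3\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By scaling, take $B=1$. Put $h_j:=1+\min(H(2^{-j}),L)$ and $q^0:=0$. For $j\ge1$, fix a minimal cover by balls of radius $2^{-j}$. Let $q^j$ be the point of least Euclidean norm in the first ball that contains $q$. Then $q^j$ takes at most $e^{h_j}$ values, $q^j_\omega$ lies between $0$ and $q_\omega$, and $|q^j_\omega-q_\omega|\le2^{1-j}$. Hence the vector $d^j:=(\phi(q^j_\omega)-\phi(q^{j-1}_\omega))_\omega$ takes at most $e^{2h_j}$ values, and
\[
(d^j_\omega)^2\le4q_\omega^2\min(|q_\omega|,2^{2-j})^2\le2^{4-j}|q_\omega|^3 .
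\]
The maximum of $\ip dz^2/|d|^2$ over the nonzero values $d$ of $d^j$ has mean at most $Ch_j$. By the Cauchy--Schwarz inequality,
\[
\E|\ip{d^j}z|\lesssim\Big(2^{-j}h_j\,\E\sum_\omega|q_\omega|^3\Big)^{1/2}.
\]
Sum over $j$, using $2^{-j}h_j\le\min(\Gamma(L),2^{1-j}L)$ and $\Gamma(L)\ge1$.
\end{proof}

\section{Proofs for Section \ref{sec:key}}

\subsection*{Proof of Lemma \ref{lem:convex}}
In this proof $\Gamma$ stands for $\Gamma(L)$. The $c_\theta$ are arbitrary, so by scaling it suffices to take $B=1$ and to prove that
\[
\Big|\E F\Big(\sum_iX_i\Big)-\E F\Big(\sum_iY_i\Big)\Big|\lesssim\ell^6\Gamma .
\]
Note that $\Gamma\ge1$.

\medskip
\textbf{Step 1} (Finite supports). Draw $n^9$ independent copies $X_i^k$ of each $X_i$, and let $\bar X_i$ be their average. Choose $X_i^*$ uniformly among these copies, independently over $i$. Unconditionally, $\sum_iX_i^*$ has the law of $\sum_iX_i$. Let $\widehat\Sigma$ be its covariance matrix given the copies. Hoeffding's inequality and $\log p\le n$ give
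\[
\E\Big\|\sum_i\bar X_i\Big\|_\infty+\E\max_{j,k}|\widehat\Sigma_{jk}-n\Sigma_{jk}|\lesssim n^{-3}.
\]
The function $F$ is $1$-Lipschitz for $\|\cdot\|_\infty$. By this and Lemma \ref{lem:comp}, at a cost $O(1)$ it suffices to prove the claim conditionally for the vectors $X_i^*-\bar X_i$, or equivalently for their halves. The map $(y_i^k)\mapsto((y_i^k-\bar y_i)/2)$ is a linear contraction for $\|\cdot\|_\infty$. So the set of the $n^{10}$ points $(X_i^k-\bar X_i)/2$ has entropy function at most $H$.

We may therefore assume that each $X_i$ is uniform on a list of $n^9$ points of $\mX$. Let $(x^\omega)$ be the concatenation of these lists, and put $\nu:=n^{-9}$. Define vectors in $\R^\Theta$ by
\[
f_\omega(\theta):=\ip\theta{x^\omega},\qquad\xi_i(\theta):=\ip\theta{X_i},\qquad G:=\sqrt\nu\sum_\omega z_\omega f_\omega,
\]
where the $z_\omega$ are independent $N(0,1)$ variables, independent of the $X_i$. With $c:=(c_\theta)$, we have to compare the expected maxima of $c+\sum_i\xi_i$ and $c+G$.

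\medskip
\textbf{Step 2} (A smooth maximum). Let $J:=\lceil\log_2L\rceil+2\lesssim\ell$ and $h_j:=1+\min(H(2^{-j}),L)$. We form a tree of subsets of $\Theta$, with root $\Theta$ at depth $0$. For $1\le j<J$, a cover at radius $2^{-j}$ splits each node of depth $j-1$ into at most $e^{h_j}$ nonempty children, on each of which every $f_\omega$ has oscillation at most $2^{1-j}$. This oscillation bound also holds at the root. The nodes of depth $J$ are the singletons.

Put $\lambda_j:=J2^{1-j}$. For $x\in\R^\Theta$ define $\Phi_{\{\theta\}}(x):=x_\theta$ at depth $J$. For a node $D$ of depth $j<J$, define
\[
\Phi_D:=\lambda_j\log\sum_{D'\text{ child of }D}\exp(\Phi_{D'}/\lambda_j).
\]
Each $\Phi_D$ is smooth and convex, and its gradient is a probability vector with support $D$. The function $\Phi$ at the root satisfies
\begin{equation}\label{eq:softmax}
0\le\Phi(x)-\max_\theta x_\theta\le\sum_{j=0}^{J-2}\lambda_jh_{j+1}+\lambda_{J-1}L\lesssim\ell^2\Gamma .
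\end{equation}
If $D_0\supset\dots\supset D_J=\{\theta\}$ is the path to $\theta$, then
\begin{equation}\label{eq:logp}
\log\partial_\theta\Phi=\sum_{j=0}^{J-1}\frac{\Phi_{D_{j+1}}-\Phi_{D_j}}{\lambda_j}
=\frac{x_\theta}{\lambda_{J-1}}-\frac{\Phi}{\lambda_0}-\sum_{j=1}^{J-1}\frac{\Phi_{D_j}}{2\lambda_j}.
\end{equation}
Thus $\partial_\theta\Phi$ is log-concave, and its derivative in $x_{\theta'}$ is negative for every $\theta'\ne\theta$.

Let $f$ be one of the $f_\omega$, and let $\partial_f$ be the derivative along $f$. Since $\partial_f\Phi_D$ is an average of $f$ over $D$, each term of the first sum in \eqref{eq:logp} has derivative at most $1/J$ in modulus. At depth $j$, the second derivative $\partial_f^2\Phi_D$ equals an average of the $\partial^2_f\Phi_{D'}$ plus $\lambda_j^{-1}$ times a variance of the $\partial_f\Phi_{D'}$. That variance is at most $\lambda_j^2/(4J^2)$. By induction from the leaves, $\partial_f^2\Phi_D\le\lambda_j/(2J^2)$. Hence
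\begin{equation}\label{eq:steps}
|\partial_f\log\partial_\theta\Phi|\le1,\qquad\partial_f^2\log\partial_\theta\Phi\ge-1 .
\end{equation}

\medskip
\textbf{Step 3} (A Markov chain). Fix $\tau\in(0,1)$. Let $u(x):=\E\Phi(x+\sqrt\tau G)$ and $\pi_\theta:=\partial_\theta u$. Then $\pi$ is a positive probability vector, and we write $\pi(g):=\sum_\theta\pi_\theta g(\theta)$. Each $\pi_\theta$ is log-concave, since marginals of log-concave functions are log-concave \cite{P73}. Each $\pi_\theta$ also satisfies \eqref{eq:steps}. For the second inequality, note that $a\mapsto e^{a^2/2}\partial_\theta\Phi(x+af)$ is log-convex, and that averages of log-convex functions are log-convex.

At a point $x$, and for arbitrary $g,h\in\R^\Theta$, define
\[
\mL g(\theta):=\partial_g\log\pi_\theta,\qquad Q[g,h](\theta):=-\partial_g\partial_h\log\pi_\theta,\qquad I_x(g):=\pi((\mL g)^2).
\]
We have $\mL=\mathrm{diag}(\pi)^{-1}\nabla^2u$, and $\nabla^2u$ is symmetric, with negative off-diagonal entries and zero row sums. So $-\mL$ generates an irreducible Markov chain on $\Theta$ that is reversible for $\pi$.

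For each $\theta$, the form $Q$ is positive semidefinite. Differentiating $\sum_\theta\pi_\theta=1$ twice gives $\pi(Q[g,g])=I_x(g)$. Since $\nabla^3u[f,g,h]=\pi(f\,\{\mL g\,\mL h-Q[g,h]\})$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:tri}
|\nabla^3u(x)[f,g,h]|\le2\|f\|_\infty\sqrt{I_x(g)I_x(h)}\quad\text{for all }f,g,h\in\R^\Theta .
\end{equation}
For $f=f_\omega$ we have $|\mL f|\le1$ and $Q[f,f]\le1$. Therefore
\[
|\partial_fI_x(g)|=|\pi(\mL f\,(\mL g)^2)-2\pi(\mL g\;Q[f,g])|\le3I_x(g),
\]
and so
\begin{equation}\label{eq:stable}
I_{x+af_\omega}(g)\le e^{3|a|}I_x(g)\quad\text{for all }g\in\R^\Theta,\ a\in\R .
\end{equation}

\medskip
\textbf{Step 4} (Decomposition into frequencies). Fix $x$, and take $\pi$ and $\mL$ at $x$. For $t>0$, the resolvent $R_t:=(\mathrm{Id}+t\mL)^{-1}$ is a Markov matrix that is self-adjoint in $L^2(\pi)$. With $t$ running over the integer powers of $2$, define
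\[
N_x(f):=\sum_tt^{-2/3}\|f-R_tf\|_{L^3(\pi)} .
\]
We claim that if $I_y\le e^6I_x$, then
\begin{equation}\label{eq:besov}
|\nabla^3u(y)[f,g,h]|\lesssim N_x(f)N_x(g)N_x(h)\quad\text{for all }f,g,h\in\R^\Theta .
\end{equation}
Fix $t_1,t_2,t_3$, and let
\[
T[q_1,q_2,q_3]:=\nabla^3u(y)[R_{2t_1}q_1,R_{2t_2}q_2,R_{2t_3}q_3].
\]
The operator $\mL R_{2t}=(\mathrm{Id}-R_{2t})/(2t)$ has norm at most $1/t$ in $L^2(\pi)$. So \eqref{eq:tri} shows that $T$ has norm at most $C/(t_2t_3)$ on $L^\infty\times L^2\times L^2$. By symmetry of $\nabla^3u$, the analogous bounds hold with $L^\infty$ in the second or third place.

Extend $T$ to complex scalars and apply the multilinear Riesz--Thorin theorem \cite[Theorems 4.4.1 and 5.1.1]{BL76} twice. The exponents $(\infty,2,2)$ and $(2,\infty,2)$, with equal weights, give $(4,4,2)$. The exponents $(4,4,2)$ and $(2,2,\infty)$, with weights $2/3$ and $1/3$, give $(3,3,3)$. Thus $T$ has norm at most $C(t_1t_2t_3)^{-2/3}$ on $L^3\times L^3\times L^3$. Finally,
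\[
f-\pi(f)=\sum_t(R_t-R_{2t})f=\sum_tR_{2t}(f-R_tf),
\]
and $\nabla^3u$ vanishes when one argument is constant. Expanding all three arguments proves \eqref{eq:besov}.

\medskip
\textbf{Step 5} (Size of each frequency). We show that for every $x$,
\begin{equation}\label{eq:size}
\nu\sum_\omega N_x(f_\omega)^3\lesssim\min(n,\ell^5\Gamma/\tau).
\end{equation}
Fix $t$. Let $q_\omega:=f_\omega-R_tf_\omega=tR_t\mL f_\omega$ and $M_t:=\sum_\omega\pi(|q_\omega|^3)$. Given $z$, draw $\vartheta'\in\Theta$ from the probability vector $\nabla\Phi(x+\sqrt\tau G)$, and then draw $\vartheta$ from $R_t(\vartheta',\cdot)$. Both $\vartheta'$ and $\vartheta$ have law $\pi$. For any $\psi\in\R^\Theta$, Gaussian integration by parts and self-adjointness give
\[
\E[z_\omega\psi(\vartheta)]=\E[z_\omega R_t\psi(\vartheta')]=\sqrt{\tau\nu}\,\pi(\mL f_\omega\,R_t\psi)=t^{-1}\sqrt{\tau\nu}\,\pi(q_\omega\psi).
\]
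Take $\psi=q_\omega|q_\omega|$ and sum over $\omega$. Because $R_t$ is a Markov matrix that does not depend on $\omega$, the vector $(q_\omega(\vartheta)/2)_\omega$ lies in the set \eqref{eq:K} formed from the points $x^\omega$. It takes at most $e^L$ values. By Lemma \ref{lem:chain},
\[
t^{-1}\sqrt{\tau\nu}\,M_t=\E\sum_\omega z_\omega q_\omega(\vartheta)|q_\omega(\vartheta)|\lesssim\ell\sqrt{\Gamma M_t}.
\]
Hence $t^{-2}\nu M_t\lesssim\ell^2\Gamma/\tau$.

We also have $|q_\omega|\le\min(2,t)$. So $N_x(f_\omega)\lesssim1$, and the terms with $t\notin[1/n,n]$ contribute at most $Cn^{-1/3}$ to $N_x(f_\omega)$. There are $O(\ell)$ other terms, and $\sum_\omega\nu=n$. Minkowski's inequality now gives \eqref{eq:size}.

\medskip
\textbf{Step 6} (Interpolation). Let $\alpha:=\sqrt{1-\tau}$, $W:=c+\alpha\sum_i\xi_i$, and $\varphi(\tau):=\E\Phi(W+\sqrt\tau G)$. Let $\xi_i',\xi_i''$ be further independent copies of $\xi_i$. Gaussian integration by parts gives
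\[
2\varphi'(\tau)=\sum_i\E\{\nabla^2u(W)[\xi_i',\xi_i']-\alpha^{-1}\nabla u(W)[\xi_i]\}.
\]
Expand the $i$-th term about $W_i:=W-\alpha\xi_i$. The term with $\nabla u(W_i)$ has mean zero, and the two terms with $\nabla^2u(W_i)$ cancel in expectation. What remains is
\[
\alpha\nabla^3u(y)[\xi_i,\xi_i',\xi_i']-\tfrac\alpha2\nabla^3u(y')[\xi_i,\xi_i,\xi_i]
\]
for some $y,y'$ on the segment from $W_i$ to $W$. By \eqref{eq:stable}, we may apply \eqref{eq:besov} with $x=W_i+\alpha\xi_i''$. This point has the law of $W$ and is independent of $(\xi_i,\xi_i')$. Using $ab^2\le a^3+b^3$ and \eqref{eq:size}, we obtain
\[
|\varphi'(\tau)|\lesssim\E\Big[\nu\sum_\omega N_W(f_\omega)^3\Big]\lesssim\min(n,\ell^5\Gamma/\tau).
\]
So $|\varphi(1)-\varphi(0)|\lesssim\ell^6\Gamma$, and \eqref{eq:softmax} completes the proof. \qed

\subsection*{Proof of Lemma \ref{lem:smooth}}
We may assume that $n$ is large. Write $U_j=u_j\ip{a_j}z$ for $j\in V$, where $u_j\ge\sqrt v$, $|a_j|=1$, and $z$ is standard Gaussian in $\R^p$. Put
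\[
\Lambda:=1/\E\max_{j\in V}|\ip{a_j}z|,\qquad\text{so that}\quad\sqrt v/r\le\Lambda\le\sqrt{\pi/2}.
\]
Fix $x\in\R^p$. Let $e_j:=(x_j-c_j)/u_j$ for $j\in V$, and let $a_0:=0$ and $e_0:=0$. Define
\[
g(z):=\max_{j\in V\cup\{0\}}(\ip{a_j}z+e_j),\qquad g_\lambda(z):=\min_y\Big\{g(y)+\frac{|z-y|^2}{2\lambda}\Big\}.
\]
Almost everywhere, $g$ is locally affine and $|\nabla g|=1\{g>0\}$. Hence
\begin{equation}\label{eq:eikonal}
\Pr(x+U\notin A)=\E|\nabla g(z)|^2 .
\end{equation}

\textbf{Step 1} (Analyticity). Let $I(y)$ be the set of indices that attain the maximum in $g(y)$. Let $P_I:=\conv\{a_j:j\in I\}$ and $k(y):=\dim P_{I(y)}$. The minimizer $y=y_\lambda$ in $g_\lambda(z)$ is characterized by
\[
z=y+\lambda m,\qquad m=m_\lambda\in\partial g(y)=P_{I(y)}.
\]
By the envelope theorem, $g-g_\lambda=\frac12\int_0^\lambda|m_{\lambda'}|^2d\lambda'$.

The set $E_I:=\{y:I(y)=I\}$ lies in an affine subspace whose direction is the orthogonal complement of the direction of $P_I$. So the bijection $(y,m)\mapsto y+\lambda m$ from $\bigsqcup_IE_I\times P_I$ onto $\R^p$ multiplies the product of the Lebesgue measures on each piece by $\lambda^{\dim P_I}$. It follows that $(y_\lambda,m_\lambda)$ has density
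\[
(2\pi)^{-p/2}\,\lambda^{k(y)}\,e^{-|y+\lambda m|^2/2}
\]
with respect to a measure that does not depend on $\lambda$. For $0<\theta\le1$, the likelihood ratio of the law at $\lambda=\theta\Lambda$ to the law at $\lambda=\Lambda$ is therefore
\[
\mathcal R_\theta:=\theta^{k(y_\Lambda)}\exp\{(1-\theta)\Lambda\ip z{m_\Lambda}-(1-\theta)^2\Lambda^2|m_\Lambda|^2/2\}.
\]
For complex $\theta$ with $|\theta|\le1$, the exponential has modulus at most
\[
\exp\Big(2\Lambda\max_{j\in V}|\ip{a_j}z|+2\Lambda^2\Big),
\]
whose mean is at most $C$ by Gaussian concentration.

Hence $\E|m_{\theta\Lambda}|^2=\E[|m_\Lambda|^2\mathcal R_\theta]$ extends to an analytic function on the unit disc that is bounded by $C$. Its value at $0$ is \eqref{eq:eikonal}. So $\psi_x(\theta):=\E[g(z)-g_{\theta\Lambda}(z)]$ also extends analytically, and
\begin{equation}\label{eq:psi}
|\psi_x|\le C\Lambda\ \text{ on the unit disc},\qquad\psi_x'(0)=\tfrac\Lambda2\Pr(x+U\notin A).
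\end{equation}
With $k_0:=\lceil2\log_2n\rceil$, the formula for $\mathcal R_\theta$ also gives
\begin{equation}\label{eq:few}
\Pr(k(y_\lambda)>k_0)\lesssim2^{-k_0}\le n^{-2}\quad\text{for }0<\lambda\le\Lambda/2 .
\end{equation}

\textbf{Step 2} (Discretization). For a probability vector $\mu$ on $V\cup\{0\}$, write $a_\mu:=\sum_j\mu_ja_j$. Substituting $z=y_\lambda+\lambda m_\lambda$ shows that
\[
\sum_j\mu_j(\ip{a_j}z+e_j)-\frac\lambda2|a_\mu|^2\le g_\lambda(z)-\frac\lambda2|a_\mu-m_\lambda|^2,
\]
with equality if $\mu$ is supported on $I(y_\lambda)$. Let $\widehat g_\lambda(z)$ be the maximum of the left side over those $\mu$ that have at most $k_0+1$ nonzero entries, all multiples of $1/n$. Point masses show that $0\le g_\lambda-\widehat g_\lambda\le\lambda/2$.

If $k(y_\lambda)\le k_0$, Carath\'eodory's theorem gives $m_\lambda=a_\mu$ for some $\mu$ supported on at most $k_0+1$ points of $I(y_\lambda)$. Rounding this $\mu$ gives $g_\lambda-\widehat g_\lambda\le\lambda(k_0+1)^2/n^2$. Together with \eqref{eq:few}, this shows that $\E[g_\lambda-\widehat g_\lambda]\lesssim\Lambda\ell^2/n^2$ for all $\lambda\le\Lambda/2$ and all $x$.

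\medskip
\textbf{Step 3} (Extrapolation). For fixed $z$, both $g$ and $\widehat g_\lambda$ are maxima of affine functions of $x$ whose slopes have $\ell_1$-norm at most $v^{-1/2}$. The number of these functions is at most
\[
\{(2p+1)(n+1)\}^{k_0+1}\le\exp(C\ell^2\log p).
\]
Let $\Psi:=\E\psi_S-\E\psi_Z$. Lemma \ref{lem:convex}, applied conditionally on $z$, gives
\[
\sup_{[0,1/2]}|\Psi|\lesssim\ell^8\Gamma/\sqrt{vn}+\Lambda\ell^2/n^2 .
\]
By \eqref{eq:psi} and Cauchy's estimates, the Taylor polynomial $\Pi$ of $\Psi$ of degree $k_0$ satisfies $|\Psi-\Pi|\lesssim\Lambda/n^2$ on $[0,1/2]$. Markov's inequality for polynomials gives
\[
|\Psi'(0)|=|\Pi'(0)|\le4k_0^2\sup_{[0,1/2]}|\Pi|.
\]
By \eqref{eq:psi}, the quantity to be bounded is $2|\Psi'(0)|/\Lambda$. The lemma follows because $1/\Lambda\le r/\sqrt v$. \qed

\section{Proof for Section \ref{sec:rect}}

\subsection*{Proof of Theorem \ref{thm:main}}
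Fix $n$ and $p$. Let $\mathcal C$ be the least constant such that $\rho_n(\Are)\le\mathcal Cw\Gamma/\sqrt{bn}$ whenever the hypotheses hold. It is finite because $\Gamma\ge B\ge\sqrt b$. As in the Bolthausen-type argument of \cite{CCK17}, we bound $\mathcal C$ in terms of itself.

By rescaling the coordinates, we may assume that $\sigma_j=b=1$. Put
\[
\xi_i:=X_i/\sqrt n,\qquad\delta:=B/\sqrt n,\qquad\Delta:=\Gamma/\sqrt n,\qquad\Delta_1:=C_1\ell^6\Delta .
\]
Then $\Delta\ge\delta\ge n^{-1/2}$. Here $C_1$ is a large universal constant, chosen so that the error in Lemma \ref{lem:convex} is at most $\Delta_1$ when $|\Theta|\le2p+1$. We may assume that $\Delta_1\le1/2$, since otherwise $\rho_n(\Are)\le1\lesssim\ell^6w\Delta$. For real $c_j$, let $F(x):=\max_{j\in\mathcal J}(x_j-c_j)$. It suffices to compare $\Pr(F(S)>0)$ with $\Pr(F(Z)>0)$, uniformly in $(c_j)$.

Let $T=(T_1,\dots,T_n)$ have independent uniform entries on $[0,1]$. Take $T$, the $X_i$ and the $Y_i$ independent. Define
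\[
S^t:=\sum_{i:T_i\le t}\xi_i,\qquad Z^t:=\sum_{i:T_i\le t}Y_i/\sqrt n,\qquad W^t:=S-S^t+Z^t .
\]
Let $t_0:=0$, and let $t_1<\dots<t_m=1$ be the integer powers of $2$ in $[\Delta_1^2,1]$. Then $m\lesssim\ell$, $W^{t_0}=S$ and $W^{t_m}=Z$.

\medskip
\textbf{Step 1} (Variances of the blocks). Let $\mG$ be the event that
\[
t/2\le\Var(S^t_j\mid T)\le2t\quad\text{for all $j$ and all }t\in\{t_1,\dots,t_m\}.
\]
We show that $\Pr(\mG^c)\lesssim1/n$. Fix such a $t$. Put $\varepsilon_i:=1\{T_i\le t\}$ and $Q:=\E\max_j|\sum_i\varepsilon_i\xi_{ij}^2-t|$. Symmetrize with Gaussian multipliers $z_i$. Then apply Lemma \ref{lem:chain}, given $T$ and the $X_i$, to the column $(\varepsilon_iX_{ij})_i$ that attains the maximum. This gives
\[
Q\lesssim\E\max_j\Big|\sum_iz_i\varepsilon_i\xi_{ij}^2\Big|\lesssim\ell\sqrt{\Delta\delta(t+Q)}.
\]
Since $\sqrt t\ge\Delta_1$, we get $Q\le t/8$ if $C_1$ is large. By Jensen's inequality, $\E\max_j|\sum_i(\varepsilon_i-t)\E\xi_{ij}^2|\le t/8$. The summands here are bounded by $\delta^2$, and their variances add up to at most $t\delta^2$. By Lemma \ref{lem:conc}, this maximum exceeds $t/2$ with probability at most $4n^{-2}$. A union bound over $t$ gives the claim.

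\medskip
\textbf{Step 2} (Replacing one block). Fix $k\in\{1,\dots,m\}$. Put $t:=t_k$, $t':=t_{k-1}$ and $x:=S-S^t$. Write $\E^*$ and $\Pr^*$ for conditioning on $(T,x)$. Let $(W',W'')$ be the pair $W^{t'},W^t$ in either order. For a number $M\ge1$ to be chosen, let $\eta:=M\Delta_1$ and
\[
d:=\Pr^*(F(W')>\eta)-\Pr^*(F(W'')>0).
\]
We have
\[
1\{F>\eta\}\le\{F_+-(F-\eta)_+\}/\eta\le1\{F>0\}.
\]
Apply Lemma \ref{lem:convex} to $F_+$ and to $(F-\eta)_+$, given $(T,x,Z^{t'})$, with the summands $1\{t'<T_i\le t\}X_i$. This shows that $d\le2/M$.

For a second bound we localize. Define the gaps $\gamma_j:=F(x)-(x_j-c_j)\ge0$, whose minimum is $0$, and the norms
\[
\|y\|_{(r)}:=\max_{j\in\mathcal J}\frac{|y_j|}{\gamma_j+r}.
\]
Let $r_0:=C_2\sqrt{t\ell}$, where $C_2\ge100$ is a large universal constant. Let $r=r(T,x)$ be the least number in $\{r_0,2r_0,4r_0,\dots\}$ with $\E^*\|S^t\|_{(r)}\le1/100$. Since $\|S^t\|_\infty\le n\delta$ and $r_0\ge\delta$, the variable $r$ takes $O(\ell)$ values.

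By Lemma \ref{lem:convex}, $\E^*\|Z^t\|_{(r)}\le1/100+\Delta_1/r\le1/50$. By Jensen's inequality, the bound $1/50$ also holds for $Z^{t'}$ and $S^t-S^{t'}$. On $\mG$, Lemma \ref{lem:conc} shows that these three vectors have norm at most $1/8$, except with conditional probability $O(n^{-2})$.

When these norm bounds hold, both $y=W^{t'}-x$ and $y=W^t-x$ satisfy $|y_j|\le(\gamma_j+r)/4$ for all $j$. Hence
\[
F(x+y)-F(x)=\max_j(y_j-\gamma_j)\in[-r/4,r/4],
\]
and the maximum is attained in $V:=\{j:\gamma_j\le r\}$. So on $\mG$ we have $d\lesssim n^{-2}$ if $|F(x)|>r$. In any case we may discard the constraints outside $V$ at a cost $O(n^{-2})$.

For $k\ge2$ we now apply Lemma \ref{lem:smooth} conditionally, with $U=Z^{t'}$. Its variances are at least $t/4$ on $\mG$, and $\E^*\max_{j\in V}|Z^{t'}_j|\le2r/50\le r$. We conclude that on $\mG$,
\begin{equation}\label{eq:d}
d\lesssim1\{|F(x)|\le r\}\min\Big(\frac1M,\frac{\ell^{10}\Delta r}t\Big)+\frac1n .
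\end{equation}
This also holds for $k=1$, because then $\ell^{10}\Delta r/t\ge\ell^{10}\Delta/\sqrt{t_1}\gtrsim1$.

\medskip
\textbf{Step 3} (Large radii are rare). Suppose $t\le1/2$, and put $\rho':=\mathcal Cw\Delta$ and $a:=400$. Unconditionally, $x$ and $x\pm aS^t$ are sums of independent centered vectors with values in $a\mX/\sqrt n$. Their covariance matrices are $\alpha^2\Sigma$ and $\beta^2\Sigma$, where $\alpha^2=1-t$ and $\beta^2=1-t+a^2t$. By the definition of $\mathcal C$, their laws are within $C\rho'$ of those of $\alpha Z$ and $\beta Z$ on hyperrectangles. By Lemma \ref{lem:anti},
\begin{equation}\label{eq:layer}
\Pr(|F(x)|\le h)\lesssim wh+\rho'\quad\text{for all }h>0 .
\end{equation}
Let $E_\kappa:=\mG\cap\{r=\kappa,\ |F(x)|\le\kappa\}$. By \eqref{eq:layer}, $\Pr(E_{r_0})\lesssim\ell tw/r_0+\rho'$. We claim that
\begin{equation}\label{eq:rare}
\Pr(E_\kappa)\lesssim tw/\kappa+\rho'+1/n\quad\text{for }\kappa>r_0 .
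\end{equation}

Let $j^*$ be the first index with $\gamma_{j^*}=0$. Let $\zeta:=aS^t_{j^*}$ and $\chi(h):=1/(1+e^{-h/\kappa})$. Then
\[
D_\pm:=\chi(F(x\pm aS^t))-\chi(F(x)\pm\zeta)\ge0 .
\]
On $E_\kappa$, the minimality of $r$ gives $\E^*\|S^t\|_{(\kappa)}\ge\frac12\E^*\|S^t\|_{(\kappa/2)}>1/200$. Lemma \ref{lem:conc} gives $\E^*\|S^t\|_{(\kappa)}^2\le C$. By the Paley--Zygmund inequality, $\Pr^*(\|S^t\|_{(\kappa)}>1/a)\ge c_0$, where $c_0>0$ does not depend on $C_2$.

If $\|S^t\|_{(\kappa)}>1/a$, then $F(x\pm aS^t)\ge F(x)+\kappa$ for one of the two signs. Also $\Pr^*(|\zeta|>\kappa/2)\le8a^2t/r_0^2\le c_0/2$ when $C_2$ is large. Since $|F(x)|\le\kappa$ on $E_\kappa$, it follows that
\[
\Pr(E_\kappa)\lesssim\E[D_++D_-].
\]

It remains to bound $\E D_\pm$. The function $\chi$ has total variation $1$ and is $(1/\kappa)$-Lipschitz, so
\[
\E[\chi(F(x\pm aS^t))-\chi(F(x))]\lesssim\rho'+(\beta-\alpha)w/\kappa\lesssim\rho'+tw/\kappa .
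\]
Next, $\E^*\zeta=0$ and $|\chi''(h)|\le\kappa^{-2}e^{-|h|/\kappa}$. On $\mG$, Bennett's inequality and $\delta\le\sqrt t\le\kappa$ give $\E^*[\zeta^2e^{|\zeta|/\kappa}]\lesssim t$. By Taylor's theorem and \eqref{eq:layer},
\[
\E[\chi(F(x))-\chi(F(x)\pm\zeta)]\lesssim\frac t{\kappa^2}\E e^{-|F(x)|/\kappa}+\frac1n\lesssim\frac{tw}\kappa+\rho'+\frac1n .
\]
Adding the last two displays proves \eqref{eq:rare}.

\medskip
\textbf{Step 4} (Conclusion). For $t\le1/2$, take expectations in \eqref{eq:d} and use Step 3 for each of the $O(\ell)$ values of $r$. Since $1/n\lesssim w\Delta$, we obtain
\begin{equation}\label{eq:block}
\Pr(F(W')>\eta)-\Pr(F(W'')>0)\lesssim\ell^{11}w\Delta+\ell\rho'/M .
\end{equation}
For $t=1$ we have $r\lesssim r_0+\E\|S\|_\infty\le r_0+w+\Delta_1\lesssim\sqrt\ell\,w$, so \eqref{eq:block} follows directly from \eqref{eq:d}.

The bound \eqref{eq:block} holds for all $(c_j)$, hence also for $F$ shifted by multiples of $\eta$. Summing over the $m$ blocks in each direction bounds both
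\[
\Pr(F(S)>m\eta)-\Pr(F(Z)>0)\quad\text{and}\quad\Pr(F(Z)>m\eta)-\Pr(F(S)>0)
\]
by $C(\ell^{12}w\Delta+\ell^2\rho'/M)$, again for all $(c_j)$. By Lemma \ref{lem:anti}, removing the shift costs at most $Cwm\eta$. Therefore
\[
\mathcal C\le C(\ell^{12}+M\ell^7+\ell^2\mathcal C/M).
\]
The choice $M=2C\ell^2$ gives $\mathcal C\lesssim\ell^{12}$. \qed

\section{Proofs for Section \ref{sec:sparse}}

\subsection*{Proof of Theorem \ref{thm:sparse}}
We may assume that an admissible set exists, so that $b\le2B^2$. We may also assume that $n$ is large and that $B(s\log p)^{3/2}\le\sqrt{bn}$. In particular, $s\log p\le(2n)^{1/3}$.

\medskip
\textbf{Step 1} (Truncation). As in \cite{CCKK26}, we truncate at a level of order $B\log n$. Let $\widetilde X_{ij}$ be $X_{ij}1\{|X_{ij}|\le8B\ell\}$ minus its mean, and let $\widetilde S$ be the corresponding normalized sum. Take $(Z,\widetilde Z)$ jointly Gaussian with the covariance of $(S,\widetilde S)$.

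The variable $R_{ij}:=|X_{ij}|1\{|X_{ij}|>8B\ell\}$ satisfies $\E e^{R_{ij}/(2B)}\le1+2n^{-4}$. Hence $\E R_{ij}^2\le16B^2n^{-4}$, and
\[
\Pr\Big(\max_j\sum_iR_{ij}>2B\log(pn)\Big)\le2/n.
\]
It follows that, with probability $1-O(1/n)$, both pairs $(x,\widetilde x)=(S,\widetilde S)$ and $(x,\widetilde x)=(Z,\widetilde Z)$ satisfy
\begin{equation}\label{eq:trunc}
\|x\|_\infty\le Bn,\qquad\|x-\widetilde x\|_\infty\le3B\log(pn)/\sqrt n .
\end{equation}
Let $\mathcal V$ be the set of unit vectors supported in an admissible set. For $v\in\mathcal V$, the standard deviation of $\ip v{\widetilde S}$ is at least $\sqrt b-4\sqrt sB/n^2\ge\sqrt b/2$.

\medskip
\textbf{Step 2} (Reduction to a hyperrectangle). Let $A\in\Asp(s,b)$ be different from $\emptyset$ and $\R^p$. A point lies in the interior of a convex set if it satisfies all the supporting inequalities strictly \cite[Theorem 13.1]{R70}. So there is a function $c:\mathcal V\to\R\cup\{\infty\}$, bounded below, such that
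\[
\{x:\ip vx<c(v)\ \forall v\in\mathcal V\}\subset A\subset\{x:\ip vx\le c(v)\ \forall v\in\mathcal V\}.
\]
Take an $n^{-2}$-net of the unit sphere of each admissible set. Let $\mathcal N\subset\mathcal V$ be the union of these nets. Then $|\mathcal N|\le(3pn^2)^s$, so $\log|\mathcal N|\lesssim s\ell\log p$. Assign to each $v\in\mathcal V$ a point $\bar v\in\mathcal N$ within distance $n^{-2}$, such that $v$ and $\bar v$ are supported in a common admissible set. Put
\[
F(x):=\max_{u\in\mathcal N}\Big(\ip ux-\inf_{v:\bar v=u}c(v)\Big),\qquad\eta:=4\sqrt s\,B\log(pn)/\sqrt n .
\]
Under \eqref{eq:trunc}, we have $|\ip vx-\ip{\bar v}{\widetilde x}|\le\eta$ for all $v\in\mathcal V$. So $F(\widetilde x)<-\eta$ implies $x\in A$, which in turn implies $F(\widetilde x)\le\eta$.

Let $\widetilde\rho$ be the error over hyperrectangles for the vectors $(\ip u{\widetilde X_i})_{u\in\mathcal N}$, with a coordinate repeated if $|\mathcal N|<3$. Their Gaussian width satisfies $\widetilde w\lesssim\sqrt{s\ell\log p}$. By Lemma \ref{lem:anti},
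\begin{equation}\label{eq:reduce}
|\Pr(S\in A)-\Pr(Z\in A)|\lesssim\widetilde\rho+\widetilde w\eta/\sqrt b+1/n .
\end{equation}

\textbf{Step 3} (Entropy). We use Maurey's empirical method, as in \cite{RV08}. The new vectors lie in the image of the cube $[-16B\ell,16B\ell]^p$, and their coordinates are bounded by $R:=16\sqrt sB\ell$. Each point of a corresponding set \eqref{eq:K} has the form $(\ip\theta{x^k})_{k\le N}$, with $\|\theta\|_1\le\sqrt s$ and the $x^k$ in the cube.

Such a $\theta$ is the mean of a random vector whose values are $0$ or $\pm\sqrt s$ times a standard basis vector. Let $\epsilon\le R$, and average $m=\lceil CR^2\ell/\epsilon^2\rceil$ independent copies of this vector. By Hoeffding's inequality and a union bound over $k\le n^{10}$, some value of the average approximates every $\ip\theta{x^k}$ within $\epsilon$. There are at most $(2p+1)^m$ such averages. Hence $H(\epsilon)\lesssim R^2\epsilon^{-2}\ell\log p$, and
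\[
\Gamma\le R+\sup_{\epsilon\le R}\epsilon\sqrt{H(\epsilon)\log|\mathcal N|}\lesssim B\ell^2s\log p .
\]
Theorem \ref{thm:main} gives $\widetilde\rho\lesssim B(s\log p)^{3/2}\ell^{15}/\sqrt{bn}$. The other terms in \eqref{eq:reduce} obey the same bound. \qed

\subsection*{Proof of Theorem \ref{thm:lower}}
We add two independent maxima. The first has density of order $\sqrt{s\log p}$ on an interval. The second is small, but Gaussian approximation changes its mean by an amount of order $Bs\log p/\sqrt n$.

Decreasing $s$ by a factor less than $2$, we may assume that it is a power of $2$. Put
\[
d:=\lfloor\tfrac13\log_2p\rfloor,\qquad q:=2^d,\qquad k:=sd,\qquad\tau^2:=\tfrac s2\log(q/s).
\]
Then $q\ge2s^2$, $sq(q+1)\le p$, $k\le n$ and $\tau\ge1/2$. Both $k$ and $\tau^2$ are of order $s\log p$.

\medskip
\textbf{Step 1} (A concentrated maximum). We use a random polytope, in the spirit of \cite{N03}. Let $z$ be an $s\times q$ matrix of independent $N(0,1)$ variables. We show that for some $\mathcal U\subset\{1,\dots,q\}^s$, the function $F_1(z):=\max_{j\in\mathcal U}s^{-1/2}\sum_lz_{l,j_l}$ satisfies
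\begin{equation}\label{eq:window}
\Pr(\tau<F_1(z)\le\tau+C/\tau)\ge c .
\end{equation}
Let $\bar\Phi$ be the standard normal tail function. Two standard normal variables with correlation $\varrho\in[0,1]$ both exceed $\tau$ with probability at most $C\bar\Phi(\tau)^2e^{2\varrho\tau^2}$. Indeed, for $\varrho>1/2$ the probability is at most $\bar\Phi(\tau)$. For $\varrho\le1/2$, bounding the log-density by its tangent plane at $(\tau,\tau)$ gives $C\tau^{-2}e^{-\tau^2/(1+\varrho)}$. Both cases then follow from $\bar\Phi(\tau)\gtrsim\tau^{-1}e^{-\tau^2/2}$.

Let $\mathcal U$ consist of $\lceil1/\bar\Phi(\tau)\rceil$ independent uniform words. Let $N$ count those whose normalized sum exceeds $\tau$, so that $1\le\E N\le2$. Two of the words agree in $R\sim\mathrm{Bin}(s,1/q)$ places, and their sums then have correlation $R/s$. Hence
\[
\E N^2\le2+C\,\E e^{2\tau^2R/s}\le2+C(1+1/s)^s\le C'.
\]
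So $\Pr(F_1>\tau)\ge1/C'$. A union bound gives $\Pr(F_1>\tau+y/\tau)\le2e^{-y}$. Thus \eqref{eq:window} holds on average over $\mathcal U$, and hence for some fixed $\mathcal U$.

\medskip
\textbf{Step 2} (A biased maximum). Fix an $s\times s$ Hadamard matrix. An \emph{atom} is an $s\times d$ matrix in which one column is plus or minus a column of the Hadamard matrix and the other columns vanish. There are $2k$ atoms. For a small universal $\alpha>0$, let $P_1,\dots,P_n$ be independent, each equal to a uniform random atom with probability $\alpha k/n$, and to $0$ otherwise. The entries of $P:=\sum_iP_i$ are centered and uncorrelated, with variance $\sigma^2:=\alpha s$. Let $G$ be the Gaussian counterpart of $P$.

Let $\mathcal M_0:=\{\pm1\}^{s\times d}$. Let $\mathcal M_1\subset\mathcal M_0$ be the set of sign patterns of sums of at most $\sqrt\alpha k$ atoms, with $\mathrm{sign}(0):=1$. Counting multisets gives $\log|\mathcal M_1|\le\sqrt\alpha k\log(3e/\sqrt\alpha)$. For $a\in\{0,1\}$, let $M_a(x):=\max_{m\in\mathcal M_a}\ip mx$. Since $|M_a(x)|\le\|x\|_1$, the second moments of $M_a(P)$ and $M_a(G)$ are at most $k^2\sigma^2$.

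We have $M_0(P)=M_1(P)$ unless more than $\sqrt\alpha k$ of the $P_i$ are nonzero, and this has probability at most $\sqrt\alpha$. Therefore
\begin{align*}
\E[M_0(P)-M_1(P)]&\le2\alpha^{1/4}k\sigma,\\
\E[M_0(G)-M_1(G)]&\ge\sqrt{2/\pi}\,k\sigma-\sigma\sqrt{2k\log|\mathcal M_1|}.
\end{align*}
If $\alpha$ is small, then $|\E M_a(P)-\E M_a(G)|\ge k\sigma/4$ for some $a\in\{0,1\}$. Fix this $a$.

\medskip
\textbf{Step 3} (The example). Let $\varepsilon_1,\dots,\varepsilon_n$ be $s\times q$ matrices of independent random signs, independent of the $P_i$. Let $0<\beta\le B/4$. For $l\le s$, $j\le q$ and $m\in\{\pm1\}^d\cup\{0\}$, define
\[
X_{i,(l,j,m)}:=\varepsilon_{i,lj}+\beta\sum_{e=1}^dm_eP_{i,le}.
\]
Fill the remaining coordinates with independent random signs. Then $\|X_i\|_\infty\le1+\beta\le B/2$. Any $s$ of the displayed coordinates with distinct values of $l$ form an admissible set for $b=1$.

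Let $\varepsilon:=n^{-1/2}\sum_i\varepsilon_i$ and $F_2:=\beta M_a/\sqrt{sn}$. Writing $m_l$ for the rows of $m$, we have
\begin{align*}
\max_{j\in\mathcal U}s^{-1/2}\sum_lS_{(l,j_l,0)}&=F_1(\varepsilon),\\
\max_{j\in\mathcal U,\,m\in\mathcal M_a}s^{-1/2}\sum_lS_{(l,j_l,m_l)}&=F_1(\varepsilon)+F_2(P).
\end{align*}
For $Z$ the same identities hold in law, with independent $z$ and $G$ in place of $\varepsilon$ and $P$. The sublevel sets of both maxima belong to $\Asp(s,1)$. Let $\rho:=\rho_n(\Asp(s,1))$. By independence and the triangle inequality, the distribution functions of $F_1(z)+F_2(P)$ and $F_1(z)+F_2(G)$ differ by at most $2\rho$.

Test these two laws with $\chi(h):=1/(1+e^{-\tau(h-\tau)})$, and put $D:=\sqrt\alpha\beta k/\sqrt n$. By \eqref{eq:window}, $\E\chi'(F_1(z))\ge c\tau$, and $|\chi''|\le\tau^2$. By Step 2, the means of $F_2(P)$ and $F_2(G)$ differ by at least $D/4$, and their second moments are at most $D^2$. Taylor's theorem gives
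\[
2\rho\ge c\tau D/4-\tau^2D^2 .
\]
Take the largest $\beta\le B/4$ for which $\tau D\le c/8$. Then $\rho\gtrsim\min(1,B\tau k/\sqrt n)$, which is the claim. \qed

\end{document}
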